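\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lema}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gr}{\mathfrak r}
\newcommand{\To}{\longrightarrow}
\newcommand{\pf}{\noindent\emph{Proof.}\, }
\newcommand{\qed}{\hfill $\square$\medskip}

\title{Finiteness of the $\Q$-curves realizing\\ a projective mod $p$ Galois representation}
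\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $\varrho$ a representation of the absolute Galois group of $\Q$ into $\PGL_2(\F_p)$. Fern\'andez proved that, with two exceptions, the quadratic $\Q$-curves of a given degree realizing $\varrho$ are finite in number. We let both the degree and the number field vary. For $p\geq 7$ and every $\varrho$, only finitely many isogeny classes of $\Q$-curves realize $\varrho$. For $p=3,5$ the same holds outside the genus-zero families, provided that $\varrho$ does not come from a curve with complex multiplication. For any odd $p$, that condition is equivalent to the existence of non-cuspidal rational points on only finitely many of the relevant twisted modular curves. Under it we bound the level of the $\Q$-curves effectively, by a power of the product of $6p$ and the primes ramified in $\varrho$.
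\end{abstract}

%-----------------------------------------------------------------------
\section{\large Introduction}

In this paper $p$ is an odd prime, number fields lie in a fixed algebraic closure $\Qbar$ of $\Q$, and $\G_F$ stands for $\Gal(\Qbar/F)$. A \emph{$\Q$-curve} is a non-CM elliptic curve $E$ over $\Qbar$ admitting an isogeny $\lambda_\sigma\colon{}^\sigma\!E\to E$ for each $\sigma$ in $\G_\Q$. If these isogenies can be taken of degree prime to $p$, they make $\G_\Q$ act on the lines of $E[p]$, and one obtains a representation
$$\varrho_E\,\colon\,\G_\Q\,\To\,\PGL_2(\F_p)$$
(see \cite{Rib92}, \cite{ES01}). We say that $E$ \emph{realizes} any conjugate of $\varrho_E$. The squarefree parts of the degrees of the $\lambda_\sigma$ depend only on the isogeny class of $E$. Their least common multiple is the \emph{level} $N$ of $E$, and the $\sigma$ for which $\deg\lambda_\sigma$ is a square cut out a composite $K$ of quadratic fields. No unconditional bound is known for $N$ or for $[K:\Q]$; the boundedness of $N$ is a conjecture of Elkies \cite{Elk04}.

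Fix a continuous representation $\varrho\colon\G_\Q\to\PGL_2(\F_p)$. Fern\'andez \cite{Fer08} studied the \emph{quadratic $\Q$-curves of degree $m$} realizing $\varrho$, that is, those defined over a quadratic field and joined to their conjugate by a cyclic isogeny of degree $m>1$ prime to $p$. He classified them by rational points on twisted modular curves, and deduced that there are finitely many for each $m$, unless $(m,p)$ is $(2,3)$ or $(4,3)$. The first of these cases is the subject of \cite{FLR02}. For elliptic curves over $\Q$ and $p\geq7$, finiteness is a familiar consequence of Faltings' theorem (cf.\ \cite{Cal06}).

Our purpose is to treat all the $\Q$-curves realizing $\varrho$ at once, whatever their level and their field of definition. Let $M$ be the product of the distinct primes that divide $6p$ or ramify in $\varrho$. The construction of $\varrho_E$ also makes sense for CM curves with a suitable system of isogenies, and we say that $\varrho$ \emph{has CM} if it arises in that way (Section~\ref{CM}). Such a $\varrho$ has dihedral image, possibly of order $2$ or $4$. We prove the following.
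\begin{itemize}
\item[$\cdot$] \emph{For $p\geq7$, every $\varrho$ is realized by only finitely many isogeny classes of $\Q$-curves} (Theorem \ref{large}).
\item[$\cdot$] \emph{If $\varrho$ does not have CM, every $\Q$-curve realizing it has level $N\leq M^{c}$, where $c$ is effective and depends only on $p$} (Theorem \ref{level}). If $\varrho$ has CM, the twisted curves classifying its realizations have non-cuspidal rational points at infinitely many levels (Proposition \ref{infinite}).
\item[$\cdot$] \emph{For $p=3,5$, a representation without CM is realized by only finitely many isogeny classes of $\Q$-curves, apart from those of level $1$ and, if $p=3$, of level $2$} (Theorem \ref{small}). These levels have to be excluded.
\end{itemize}
Corollary \ref{quadratic} gives the resulting form of the finiteness statements in \cite{Fer08}, with all degrees $m$ taken together.

One case is not settled here. For $p=3,5$ and $\varrho$ with CM by a field $L$, our results do not cover the $\Q$-curves for which $K$ contains the Hilbert class field of $L$. Remark \ref{open} says what would be needed.

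Sections \ref{structures} and \ref{twists} extend the moduli description of \cite{Fer08} to arbitrary $\Q$-curves, by means of Elkies' argument with trees \cite{Elk04}. In Section \ref{field} we show that $K$ is unramified outside $M$, whatever the level. This is a statement of Chevalley--Weil type, and it reduces the case $p\geq7$ to one curve over one number field. Without a prescribed $\varrho$, local conditions on $K$ were studied by Gonz\'alez \cite{Gon01} and Ozman \cite{Ozm12}, \cite{Ozm13}. Section \ref{CM} constructs representations with CM, and Section \ref{dihedral} shows that a large level forces $\varrho$ to be one of them. There we use the method of isogeny characters of Serre \cite{Ser72}, Mazur \cite{Maz78} and Momose \cite{Mom95}. Hilbert class fields already appear as the obstruction in \cite{Mom95} and \cite{LV14}; for us, fixing $\varrho$ removes the need for the Riemann hypothesis assumed in the latter. Section \ref{final} draws the conclusions. The opposite problem, in which the quadratic field is fixed and $p$ varies, is treated in \cite{Ell04} and \cite{LeF16}.

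%-----------------------------------------------------------------------
\section{\large Projective $\ell$-adic representations attached to $\Q$-structures}\label{structures}

We begin by setting up the representations in a way that allows for complex multiplication. A \emph{$\Q$-structure} on an elliptic curve $E$ over $\Qbar$ is a family of isogenies $\lambda_\sigma\colon{}^\sigma\!E\to E$, each given up to a rational factor, such that
$$\lambda_\sigma\,{}^\sigma\!\lambda_\tau\,\in\,\Q^*\lambda_{\sigma\tau}$$
for all $\sigma,\tau$ in $\G_\Q$, and $\lambda_\sigma=1$ on some open subgroup. A $\Q$-curve has exactly one $\Q$-structure. Structures are transported along an isogeny $\varphi$ by $\lambda_\sigma\mapsto\varphi\,\lambda_\sigma\,{}^\sigma\!\varphi^{-1}$.

The \emph{degree character} $\delta\colon\G_\Q\to\Q^*/{\Q^*}^2$ sends $\sigma$ to $\deg\lambda_\sigma$. We regard $\delta(\sigma)$ as a positive squarefree integer. As above, $K$ is the fixed field of $\delta$ and the level $N$ is the least common multiple of its values.

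For a prime $\ell$, the maps $x\mapsto\lambda_\sigma({}^\sigma\!x)$ on the rational Tate module define a continuous representation
$$R_\ell\,\colon\,\G_\Q\,\To\,\PGL(V_\ell E).$$
By the Weil pairing, $\det R_\ell=\delta\chi_\ell$ modulo squares, where $\chi_\ell$ is the cyclotomic character. We call $\tr^2\!/\det$ the \emph{invariant} of a projective matrix. It equals $2+\gamma+\gamma^{-1}$, where $\gamma$ is the ratio of the eigenvalues. The invariant $t_\ell(\sigma)$ of $R_\ell(\sigma)$ lies in $\Z_\ell$, because the image of $R_\ell$ is compact.

The structure is \emph{$p$-admissible} if the $\lambda_\sigma$ can be chosen of degree prime to $p$, and we then choose them so. Equivalently, $R_p$ takes values in $\PGL(T_pE)$. Its reduction mod $p$ is the representation realized by the structure, and it is unchanged by isogenies of degree prime to $p$. An element of $\PGL_2(\F_p)$ is an \emph{involution}, meaning that its order is exactly two, if and only if its invariant is zero.

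Let $L$ be a quadratic field. We say that $\ell$ is \emph{$L$-dihedral} for $E$ if there is a continuous character $\theta_\ell\colon\G_L\to\F_\ell^*$, inverted under conjugation by $\G_\Q\setminus\G_L$, such that
$$t_\ell(\sigma)\ \equiv\ \begin{cases}2+\theta_\ell(\sigma)+\theta_\ell(\sigma)^{-1}&\text{for }\sigma\in\G_L,\\ 0&\text{for }\sigma\notin\G_L\end{cases}\pmod\ell.$$
Such primes come from the action of $\G_\Q$ on the tree of homothety classes of lattices in $V_\ell E$.

\begin{lema}\label{segment}
Suppose that $\G_\Q$ preserves a segment of length $e\geq1$ in this tree, and that the subgroup fixing both ends is $\G_L$ for a quadratic field $L$. Then $\ell$ is $L$-dihedral.
\end{lema}

\pf In a suitable basis, $\G_L$ acts by invertible matrices $\left(\begin{smallmatrix}a&b\\ \ell^ec&d\end{smallmatrix}\right)$ over $\Z_\ell$, and the other elements act by products of such matrices with $\left(\begin{smallmatrix}0&1\\ \ell^e&0\end{smallmatrix}\right)$. These products have trace divisible by $\ell^e$ and determinant of valuation $e$. Take $\theta_\ell=a/d$ mod $\ell$. \qed

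A structure is \emph{central} if each $\lambda_\sigma$ can be chosen of degree $\delta(\sigma)$. The next lemma and its proof are those of \cite{Elk04}.

\begin{lema}\label{central}
A $p$-admissible $\Q$-structure becomes central after an isogeny of degree prime to $p$. Each prime $\ell$ dividing $N$ is $L_\ell$-dihedral, where $L_\ell\subseteq K$ is the quadratic field fixed by the $\sigma$ with $\ell\nmid\delta(\sigma)$.
\end{lema}

\pf The compact group $R_\ell(\G_\Q)$ preserves a vertex or an edge of the tree. An element $R_\ell(\sigma)$ moves the vertices by odd distances exactly when $\ell\mid\delta(\sigma)$. So there is a fixed vertex if $\ell\nmid N$. If $\ell\mid N$, there is a unique stable edge, and it is reversed by the $\sigma$ with $\ell\mid\delta(\sigma)$. Lemma \ref{segment} then gives the second assertion. The vertex $T_\ell E$ is fixed for $\ell=p$ and for almost all $\ell$. After an isogeny involving only the remaining primes, every $T_\ell E$ is a fixed vertex or an end of the stable edge. This says that $R_\ell(\sigma)$ moves $T_\ell E$ by the distance $v_\ell(\delta(\sigma))$ for all $\ell$ and $\sigma$, which is equivalent to centrality. \qed

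%-----------------------------------------------------------------------
\section{\large The twisted curves}\label{twists}

This section attaches a curve to $\varrho$ and to each possible degree character. For $N$ squarefree and prime to $p$, let $Y_N$ be the coarse moduli curve over $\Q$ of triples $(E,C,\iota)$, where $C$ is a cyclic subgroup of $E$ of order $N$ and $\iota\colon\PP^1(\F_p)\to\PP(E[p])$ is a projective isomorphism. It has two geometric components. Each is the non-cuspidal part of the curve $X(N,p)$ attached to $\Gamma_0(N)\cap\Gamma(p)$.

The group $\PGL_2(\F_p)$ acts on $Y_N$ on the right, through $\iota$. For $d\mid N$, the Atkin--Lehner involution $w_d$ sends $(E,C,\iota)$ to the curve $E/C[d]$ with the images of $C+E[d]$ and of $\iota$. Since scalars act trivially on $\PP(E[p])$, one has $w_dw_e=w_{de/(d,e)^2}$. Both actions are defined over $\Q$, and they commute.

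Let $\delta\colon\G_\Q\to\Q^*/{\Q^*}^2$ be a homomorphism with open kernel whose values are positive squarefree integers prime to $p$, and let $N$ be their least common multiple. We write $Y(\varrho,\delta)$ for the twist of $Y_N$ by $\varrho$ and $\delta$. Its rational points are the $P$ in $Y_N(\Qbar)$ such that
\begin{equation}\label{rational}
w_{\delta(\sigma)}({}^\sigma\!P)\,=\,P\cdot\varrho(\sigma)\qquad\text{for all }\sigma\in\G_\Q.
\end{equation}
When $\delta$ has order two, its components play the role of the twists of $X(N,p)$ in \cite[\S\S5--6]{Fer08}.

\begin{thm}\label{moduli}
The rational points on $Y(\varrho,\delta)$ correspond bijectively to the isomorphism classes of triples $(E,\lambda,\iota)$, where $\lambda$ is a central $\Q$-structure on $E$ with degree character $\delta$ and $\iota$ identifies $\varrho$ with the action of $\G_\Q$ on $\PP(E[p])$.
\end{thm}

\pf Given $(E,\lambda,\iota)$, let $C[\ell]$, for $\ell\mid N$, be the subgroup corresponding to the stable edge at $T_\ell E$. The element $R_\ell(\sigma)$ reverses this edge if $\ell\mid\delta(\sigma)$ and fixes its ends otherwise. Hence $\lambda_\sigma$ induces the isomorphism required in (\ref{rational}).

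Conversely, (\ref{rational}) provides an isogeny $\lambda_\sigma\colon{}^\sigma\!E\to E$ with kernel ${}^\sigma C[\delta(\sigma)]$ that carries ${}^\sigma\iota$ to $\iota\,\varrho(\sigma)$. It is unique up to sign. Indeed, an automorphism other than $\pm1$ generates an order of discriminant $-3$ or $-4$, so it does not lie in $\Z+p\End(E)$ and acts non-trivially on $\PP(E[p])$. The isogenies $\lambda_\sigma{}^\sigma\!\lambda_\tau$ and $\gcd(\delta(\sigma),\delta(\tau))\,\lambda_{\sigma\tau}$ have the same kernel and the same effect on ${}^{\sigma\tau}\iota$, so they also agree up to sign. Thus $\lambda$ is a central $\Q$-structure, and the two constructions are mutually inverse. \qed

%-----------------------------------------------------------------------
\section{\large The field of definition and the case $p\geq7$}\label{field}

We now confine $K$ to a number field that depends only on $\varrho$. Let $S$ be the set of primes dividing $M$, so that $2,3,p\in S$. Let $K_\varrho$ be the fixed field of $\varrho$, and put
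$$K_S\,=\,\Q\big(\sqrt{-1},\,\sqrt q\ :\ q\in S\big).$$
This is the composite of all quadratic fields unramified outside $S$.

Let $v$ be a place of $\Qbar$ above a prime $q$, with decomposition group $D_v$ and inertia group $I_v$. An element of $D_v$ has \emph{degree} $f$ if it induces $x\mapsto x^{q^f}$ on the residue field, and it is a \emph{Frobenius element} if $f=1$. We refer to \cite{Sil94} for Tate curves and for complex multiplication.

\begin{lema}\label{local}
Let $E$ carry a $\Q$-structure, and let $\sigma\in D_v$.
\begin{itemize}
\item[\rm(a)] If $v(j_E)<0$, the ratio of the eigenvalues of $R_\ell(\sigma)$ is $\chi_\ell(\sigma)^{\pm1}$ for every prime $\ell$.
\item[\rm(b)] If $v(j_E)\geq0$ and $\sigma$ has degree $f\in\{0,1\}$, the reduction $\bar E$ has an endomorphism $\phi_\sigma$ of degree $q^f\deg\lambda_\sigma$ that represents $R_\ell(\sigma)$ for every $\ell\neq q$. If $f=0$, then $R_\ell(\sigma)$ has finite order for these $\ell$.
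\end{itemize}
In both cases, for $\sigma$ of degree $f\in\{0,1\}$ there is a rational or imaginary quadratic number $\gamma=\gamma(\sigma)$, defined up to inversion, such that $q^f\gamma^{\pm1}$ are algebraic integers, $|\gamma^{\pm1}|\leq q^f$, and
$$t(\sigma):=2+\gamma+\gamma^{-1}=t_\ell(\sigma)\qquad\text{for all }\ell\neq q.$$
In particular, $q^ft(\sigma)$ is an integer between $0$ and $(q^f+1)^2$.
\end{lema}

\pf (a) Over $\Qbar_q$, the curves $E$ and ${}^\sigma\!E$ are Tate curves with parameters $Q$ and ${}^\sigma Q$. The isogeny $\lambda_\sigma$ is induced by $x\mapsto x^a$, where $({}^\sigma Q)^a=Q^b$, and valuations give $a=b$. So $x\mapsto\lambda_\sigma({}^\sigma\!x)$ acts by $a\chi_\ell(\sigma)$ on $\Q_\ell(1)$ and by $a$ on the quotient. Here $\gamma=q^f$.

(b) Take a model with good reduction at $v$. Then ${}^\sigma\!E$ reduces to $\bar E^{(q^f)}$, and $\phi_\sigma$ is the composite of the $q^f$-power map with the reduction of $\lambda_\sigma$. Let $\gamma$ be the ratio of the roots of its characteristic polynomial, so that $|\gamma|=1$. For some $k\geq1$, the element $\sigma^k$ fixes the model and has $\lambda_{\sigma^k}=1$. Then $\phi_\sigma^k$ is a rational multiple of the $q^{fk}$-power endomorphism, which is the identity if $f=0$. If $\pi,\bar\pi$ are the eigenvalues of the latter, the numbers $(q^f\gamma^{\pm1})^k$ are $\pi^2$ and $\bar\pi^2$, hence integral. \qed

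\begin{prop}\label{unramified}
Let $E$ be a $\Q$-curve realizing $\varrho$, and let $v$ lie above $q\notin S$. Then $t(\sigma)=4$ and $\delta(\sigma)=1$ for all $\sigma\in I_v$. Consequently,
$$K\,\subseteq\,K_S.$$
Moreover, $t_q\equiv2+\eta+\eta^{-1}\pmod q$ on $I_v$, where $\eta\colon I_v\to\overline\F_q^{\,*}$ is either the mod $q$ cyclotomic character or a character of order $q+1$.
\end{prop}

\pf Let $\sigma\in I_v$. If $v(j_E)<0$, Lemma \ref{local}(a) gives $t(\sigma)=4$ as well as the last assertion. If $v(j_E)\geq0$, then $R_p(\sigma)$ has finite order and lies in the kernel of $\PGL_2(\Z_p)\to\PGL_2(\F_p)$. This kernel is torsion-free because $p$ is odd. So $R_p(\sigma)=1$, and again $t(\sigma)=4$. In both cases $\det R_\ell(\sigma)$ is a square for every $\ell\neq q$. Thus $\delta(\sigma)$ is a square in all these $\Q_\ell$, and it equals $1$.

It remains to prove the last assertion when $v(j_E)\geq0$. We may assume $E$ central. Then $j_E\in K$, and we take a model over $K$. The group $I_v\subseteq\G_K$ acts on $T_pE$ by scalars of determinant one, so a quadratic twist of $E$ has good reduction over the maximal unramified extension of $\Q_q$. By \cite[\S1.11]{Ser72}, the characters of inertia on its $q$-torsion are either $1$ and the cyclotomic character, or the two fundamental characters of level two. Take their ratio as $\eta$. \qed

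\begin{thm}\label{large}
Let $p\geq7$. The $\Q$-curves realizing $\varrho$, of all levels and over all number fields, form finitely many classes under isogenies of degree prime to $p$.
\end{thm}

\pf By Lemma \ref{central} and Theorem \ref{moduli}, each class contains a curve underlying a rational point $(E,C,\iota)$ on some $Y(\varrho,\delta)$. By Proposition \ref{unramified}, both $\varrho$ and $\delta$ are trivial over $\Omega=K_\varrho K_S$. So (\ref{rational}) shows that $(E,\iota)$ lies in $Y_1(\Omega)$. The components of $Y_1$ are open subsets of $X(p)$, whose genus is at least three, and $Y_1(\Omega)$ is finite by \cite{Fal83}. \qed

\begin{rem}\label{bounded}{\rm
A non-CM isogeny class contains only finitely many $j$-invariants of bounded degree. Indeed, distinct cyclic subgroups of a non-CM curve give non-isomorphic quotients, and by the open image theorem \cite{Ser72} the size of the Galois orbit of such a subgroup tends to infinity with its order. So for $p\geq7$ only finitely many isomorphism classes of $\Q$-curves over fields of bounded degree realize $\varrho$.}
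\end{rem}

%-----------------------------------------------------------------------
\section{\large Representations with complex multiplication}\label{CM}

Let $L$ be an imaginary quadratic field with ring of integers $\OO$ and discriminant $D$, and let $\varsigma\in\G_\Q$ be a complex conjugation. We say that $\varrho$ \emph{has CM by $L$} if it is realized by a $p$-admissible $\Q$-structure on a curve with CM by an order of $L$. The goal of this section is to produce enough representations of this kind.

We embed endomorphism rings in $L$ by their action on differentials. Then isogenies commute with $L$, and $\G_\Q$ acts on endomorphisms as it does on $L$. So $R_p(\sigma)$ is $L$-linear for $\sigma\in\G_L$. For $\sigma\notin\G_L$ it is semilinear, and has trace zero.

\begin{prop}\label{infinite}
If $\varrho$ has CM, then $Y(\varrho,\delta)$ has a rational point for characters $\delta$ of arbitrarily large level.
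\end{prop}

\pf Let $(E,\lambda)$ realize $\varrho$, with CM by $L$ and level $N$. Infinitely many primes $\ell\nmid pN$ are norms of elements $\pi\in1+p\End(E)$. Replace $\lambda_\sigma$ by $\pi\lambda_\sigma$ for all $\sigma\notin\G_L$. Since $\pi\bar\pi\in\Q^*$, this is again a $\Q$-structure. It realizes $\varrho$ and has level $N\ell$. Now apply Lemma \ref{central} and Theorem \ref{moduli}. \qed

Identify $\PGL_2(\F_p)$ with the projective group of the $\F_p$-plane $\OO/p\OO$. It contains the cyclic group
$$T\,=\,(\OO/p\OO)^*/\F_p^*,$$
which is a Cartan subgroup if $p\nmid D$ and has order $p$ otherwise. Let $s$ be the class of $x\mapsto\bar x$. The coset $Ts$ consists of involutions, all of which invert $T$.

The map $b\mapsto b/\bar b$ identifies the torsion of $L^*/\Q^*$ with the roots of unity in $L$. The class of $\sqrt D$ goes to $-1$, and that of $1+\zeta$ goes to $\zeta\neq-1$. Let $B$ be the group of torsion classes with a representative in $\OO$ prime to $p$, and let $U$ be its image in $T$. If $p\nmid D$, then $B$ contains all torsion classes. If $p\mid D$ and $D\neq-3$, then $B$ is trivial. If $p=3=-D$, then $B$ has order three and $U=T$. In all cases $B\to U$ is an isomorphism.

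\begin{lema}\label{model}
Assume that $L$ is unramified outside $S$ and that its class group is killed by $2$. There is a curve $E_0$ with $\End(E_0)=\OO$ and a $p$-admissible $\Q$-structure on it whose representation $\varrho_0$ is unramified outside $S$. Identify $T_pE_0$ with $\OO_p=\OO\otimes\Z_p$, so that $\G_L$ acts through a character $r_0\colon\G_L\to\OO_p^*/\Z_p^*$ and $\varrho_0(\varsigma)\in Ts$.
\begin{itemize}
\item[\rm(a)] Every continuous homomorphism $\varrho'\colon\G_\Q\to\PGL_2(\F_p)$ with $\varrho'(\varsigma)\in Ts$ and $\varrho'(\sigma)\in U\varrho_0(\sigma)$ for all $\sigma\in\G_L$ is realized by a $p$-admissible $\Q$-structure on $E_0$.
\item[\rm(b)] For any of these structures, let $\sigma$ be a Frobenius element at a split prime $q=\gq\bar\gq$ other than $p$. Then $r_0(\sigma)$ is the class of an element $\beta_0\in\OO$ prime to $p$ such that $\beta_0/\bar\beta_0$ generates $(\gq/\bar\gq)^{\pm1}$. In particular, $r_0(\sigma)\in\alpha^{\pm1}B$ if $\gq=(\alpha)$.
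\end{itemize}
\end{lema}

\pf For $D=-3$ and $D=-4$ take $y^2=x^3+1$ and $y^2=x^3+x$, with all $\lambda_\sigma=1$. Otherwise write $L=\Q(\sqrt{-d_0})$ with $d_0$ squarefree. For a positive squarefree $d\mid D$, let $\ga_d$ be the ideal with square $(d)$. By genus theory, $d\mapsto[\ga_d]$ maps the group of these $d$, taken modulo squares, onto the class group with kernel $\{1,d_0\}$. Choose a prime factor of $d_0$, equal to $p$ if $p\mid D$. The $d$ prime to it form a subgroup $A$ that maps isomorphically onto the class group.

Take any $E_0$ with endomorphism ring $\OO$. For each $\sigma$ there is a unique $d\in A$ for which an isogeny $\lambda_\sigma\colon{}^\sigma\!E_0\to E_0$ with kernel ${}^\sigma\!E_0[\ga_d]$ exists, and $\lambda_\sigma$ is unique up to sign. The ideals $\ga_d$ are Galois stable, so comparing kernels shows that $\lambda$ is a $\Q$-structure. It is $p$-admissible. An inertia element $\sigma$ at a prime outside $S$ fixes the Hilbert class field, so $\lambda_\sigma$ is an isomorphism. Then $\phi_\sigma$ is an automorphism commuting with $\OO$, hence a unit of $\OO$, hence $\pm1$. So $\varrho_0$ is unramified outside $S$.

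(a) The character $z=\varrho'\varrho_0^{-1}\colon\G_L\to U\simeq B$ is inverted by $\varsigma$. Choose $b\in\OO$ prime to $p$ with $\varrho'(\varsigma)=b\,\varrho_0(\varsigma)$, and put $z(\sigma\varsigma)=z(\sigma)\,b$ for $\sigma\in\G_L$. Since $\varsigma$ acts on $L^*/\Q^*$ by inversion, $z$ is a $1$-cocycle of $\G_\Q$. The structure $z(\sigma)\lambda_\sigma$ realizes $\varrho'$.

(b) The reduction is ordinary, with endomorphism ring $\OO$. Take $\beta_0=\phi_\sigma$. Some power $\beta_0^k$ is a rational multiple of the $q^k$-power endomorphism, which generates $\gq^k$ or $\bar\gq^k$. \qed

%-----------------------------------------------------------------------
\section{\large A bound for the dihedral primes}\label{dihedral}

In this section $E$ is a $\Q$-curve realizing $\varrho$, and $L$ is any quadratic field, with discriminant $D$ and conjugation $\alpha\mapsto\bar\alpha$. We first determine the characters $\theta_\ell$, and then compare them at primes of small norm. We use more than once that a group is not the union of two proper subgroups.

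\begin{lema}\label{reciprocity}
Let $\ell\notin S$ be $L$-dihedral for $E$. Then $L\subseteq K_S$ and $\ell$ splits in $L$. The character $\theta_\ell$ is unramified outside $\ell M$, and $\theta_\ell^{12}$ is unramified outside $\ell$. For a suitable prime $\gl$ of $L$ above $\ell$ and all $\alpha\in L^*$ prime to $\ell$,
\begin{equation}\label{twelve}
\theta_\ell^{12}\big((\alpha)\big)\,\equiv\,(\alpha/\bar\alpha)^{12}\pmod\gl.
\end{equation}
If $L$ is imaginary and $\alpha$ is prime to $\ell M$, then
\begin{equation}\label{one}
\theta_\ell\big((\alpha)\big)\prod_{\gr\mid M}\theta_{\ell,\gr}(\alpha)\,\equiv\,\alpha/\bar\alpha\pmod\gl,
\end{equation}
where the $\theta_{\ell,\gr}$ are the local components of $\theta_\ell$.
\end{lema}

\pf Note that $\ell\geq5$. We apply Proposition \ref{unramified}. On inertia at a prime outside $\ell M$ we have $t=4\not\equiv0\pmod\ell$, so both $L$ and $\theta_\ell$ are unramified there. On inertia at any prime other than $\ell$, the number $\gamma$ is a root of unity of degree at most two, so $\theta_\ell^{12}$ is unramified.

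Let $v\mid\ell$. If $\ell$ ramified in $L$, then $\eta$ would be $-1$ on $I_v\setminus\G_L$ and would have order two, whereas its order is $\ell\pm1$. So $I_v\subseteq\G_L$, and $\theta_\ell=\eta^{\pm1}$ on $I_v$ with a constant sign. As the order of $\theta_\ell$ divides $\ell-1$, the character $\eta$ is cyclotomic. Conjugation by $D_v$ preserves $\eta$, and $\eta\neq\eta^{-1}$, so $D_v\subseteq\G_L$. Thus $\ell$ splits, and $\theta_\ell$ restricts to the cyclotomic character on inertia at one prime above $\ell$ and to its inverse at the other. Both formulas now follow from Artin reciprocity. \qed

Call a quantity \emph{small} if its absolute value is at most $M^c$, for an effective constant $c$ depending only on $p$. We use the following theorem of Weiss \cite{Wei83}, made explicit in \cite[Theorem 1.1]{TZ17}. \emph{If $\Omega/F$ is an abelian extension of number fields whose finite conductor divides a positive integer $m$, every element of $\Gal(\Omega/F)$ is the Frobenius of a prime of degree one, not dividing $m$, of norm at most $(2m\,|\mathrm{disc}\,F|)^{c'}$, where $c'$ is effective and depends only on $[F:\Q]$.} (The cited result gives a prime unramified in $\Omega$. To avoid the divisors of $m$, first adjoin the roots of unity of order $m^k$, with $k$ large in terms of $[F:\Q]$.) It has two consequences.
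\begin{itemize}
\item[(W1)] For small $m$, each ray class modulo $m$ of $\Q$, or of a quadratic subfield of $K_S$, contains a prime of degree one and small norm.
\item[(W2)] Let $\Omega_0/\Q$ be Galois, unramified outside $S$ and of degree at most $p^6$. Every $\sigma\in\G_\Q$ agrees on $\Omega_0K_S$ with a Frobenius element at a small prime outside $S$.
\end{itemize}
For (W2), take as $F$ the subfield of $\Omega_0$ fixed by $\sigma$. It has bounded degree and is unramified outside $S$, so its discriminant is small. The extension $\Omega_0K_S/F$ is abelian, of bounded exponent and unramified outside $S$, so its finite conductor divides a small power of $M$.

\begin{prop}\label{key}
Let $\Lambda$ be a finite set of primes outside $S$ that are $L$-dihedral for $E$, and let $n$ be their product. Then $n$ is small, unless $L$ is imaginary, $\varrho$ has CM by $L$, and $KL$ contains the Hilbert class field of $L$.
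\end{prop}

\pf The argument involves finitely many bounds of the form $M^c$, none of which depends on $E$ or $\Lambda$. We assume that $n$ exceeds them all. Thus a small integer that is divisible by every prime of $\Lambda$, apart from at most two small ones, must be zero. By Lemma \ref{reciprocity}, $L\subseteq K_S$, and so $|D|\leq4M$.

\medskip
\noindent\emph{Step 1. The group $\varrho(\G_L)$ is cyclic, and $\varrho(\tau)$ is an involution inverting it for every $\tau\notin\G_L$.}

By (W2) we may take $\tau$ to be a Frobenius element at a small $q\notin S$. The small integer $q\,t(\tau)$ is divisible by every $\ell\neq q$ in $\Lambda$. So it vanishes, and $\varrho(\tau)$ is an involution. As this holds on the whole coset, $\varrho(\tau)$ inverts $\varrho(\G_L)$ and does not belong to it. In particular, $\varrho(\G_L)$ is abelian. The only non-cyclic abelian subgroups of $\PGL_2(\F_p)$ are Klein four-groups. They are their own centralizers, so they cannot occur.

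\medskip
\noindent\emph{Step 2. The field $L$ is imaginary. If $\sigma$ is a Frobenius element at a small split prime $q=\gq\bar\gq$, possibly in $S$, then $\gamma(\sigma)$ lies in $L$ and generates $(\gq/\bar\gq)^{\pm1}$.}

Suppose first that $\gq_1,\gq_2$ lie above distinct small split primes $q_1,q_2$, that $\gq_1\gq_2^{-1}=(\alpha)$, and that $u=\alpha/\bar\alpha$ and $u^{-1}$ are small. Let $\gamma_i=\gamma(\sigma_i)$, for a Frobenius element $\sigma_i$ above $\gq_i$. Consider the product
$$\prod\,(q_1q_2)^{12}\,\big(\gamma_1^{\pm12}\gamma_2^{\pm12}-u^{\pm12}\big)$$
over the eight choices of signs. By Lemma \ref{local} it is a small rational integer. If $\ell\in\Lambda$ is not $q_1$ or $q_2$, then $\theta_\ell(\sigma_i)\equiv\gamma_i^{\pm1}$ modulo a place above $\gl$, so $\ell$ divides the product by (\ref{twelve}). Therefore one of the factors vanishes. Since $\gamma_i$ is a unit away from $q_i$, it follows that $\gamma_1$ generates the extension of $(\gq_1/\bar\gq_1)^{\pm1}$ to the algebraic integers. No element outside $\G_L$ fixes this ideal, so $L\subseteq\Q(\gamma_1)$. Hence $L=\Q(\gamma_1)$, and $L$ is imaginary.

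If $L$ were real, we could find such a pair as follows. Apply (W1) to the classes $1+kD$ modulo $D^3$ to get $D+1$ distinct small split primes $q$. By Minkowski's theorem, a prime $\gq$ above $q$ contains a non-zero $\alpha_\gq$ whose two conjugates have absolute value at most $(q\sqrt D)^{1/2}$. Their inverses are also small, since the norm is a non-zero integer. The integral ideal $\alpha_\gq\gq^{-1}$ has norm at most $\sqrt D$, and there are at most $D$ such ideals. So two of them coincide, and $\alpha=\alpha_{\gq_1}/\alpha_{\gq_2}$ gives a contradiction.

Thus $L$ is imaginary, and $|u|=1$ always. Given $\gq_1=\gq$, apply (W1) modulo $qM$ to find $\gq_2$ in the same ideal class. This completes Step 2.

\medskip
\noindent\emph{Step 3. The class group of $L$ is killed by $2$, and $KL$ contains the Hilbert class field.}

In the situation of Step 2, $\gq^2$ is principal, and by (W1) such $\gq$ represent all ideal classes. So the Hilbert class field is the genus field, and lies in $K_S$. Since $\gamma=\gamma(\sigma)$ is irrational, $j_E$ is integral above $q$ and $\phi_\sigma$ may be identified with an element $\beta\in\OO$ such that
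\begin{equation}\label{beta}
\beta/\bar\beta=\gamma,\qquad\beta\bar\beta=q\deg\lambda_\sigma,\qquad(\beta)^2=\gq^2\,(\deg\lambda_\sigma),
\end{equation}
after interchanging $\gq$ and $\bar\gq$ if necessary. Hence $\delta(\sigma)$ divides $D$, and $\gq$ is principal if $\delta(\sigma)=1$. By (W2), $\delta(\sigma)\mid D$ for all $\sigma\in\G_L$, and $\G_{KL}$ fixes the Hilbert class field.

\medskip
\noindent\emph{Step 4. The representation $\varrho$ has CM by $L$.}

Take $E_0$ and $\varrho_0$ from Lemma \ref{model}. By (W2), any $\sigma\in\G_L$ can be replaced, without changing $\varrho(\sigma)$ or $\varrho_0(\sigma)$, by a Frobenius element at a small split prime outside $S$. Compare $\beta$ with the element $\beta_0$ of Lemma \ref{model}(b). Up to conjugating $\beta$, we have $\beta\in\beta_0B$. Writing $[\beta]$ for the class in $T$, we obtain:
\begin{itemize}
\item[($*$)] $[\beta]$ lies in $U\varrho_0(\sigma)$ and has the same invariant as $\varrho(\sigma)$. If $[\beta]\neq1$, it is conjugate to $\varrho(\sigma)$.
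\end{itemize}
For the last assertion, note that $[\beta]\neq1$ implies $\Z_p[\beta]=\OO_p$, so that $T_p\bar E$ is free of rank one over this ring. We shall also use that two homomorphisms into $\PGL_2(\F_p)$ with the same kernel and with dihedral images of order $2p$ are conjugate. Indeed, both images are conjugate to the group of maps $x\mapsto\pm x+b$, whose automorphisms are all induced by affine maps. By Step 1, the order of $\varrho(\G_L)$ is $p$ or prime to $p$. There are four cases.

\smallskip
(i) \emph{$p\nmid D$ and $\varrho(\G_L)$ has order prime to $p$.} If $\varrho(\G_L)$ is trivial, ($*$) gives $\varrho_0(\G_L)\subseteq U$. Involutions are classified up to conjugacy by their determinant, and both determinants occur in $Ts$. So we may assume $\varrho(\varsigma)\in Ts$, and Lemma \ref{model}(a) applies.

Otherwise, a generator of $\varrho(\G_L)$ has invariant different from $4$, so by ($*$) we may assume $\varrho(\G_L)\subseteq T$. Then $\varrho(\varsigma)$ lies in the normalizer $T\cup Ts$ of $\varrho(\G_L)$. It lies in $Ts$ by Step 1, because $T$ contains only one involution. Elements of $T$ with the same invariant are equal or inverse. So $\varrho(\sigma)\in U\varrho_0(\sigma)^{\pm1}$ on $\G_L$, and the sign can be taken constant. After conjugating by $s$ if needed, Lemma \ref{model}(a) applies again.

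\smallskip
(ii) \emph{$p\mid D$ and $D\neq-3$.} Here $U=1$ and all elements of $T$ have invariant $4$. By ($*$), the group $\varrho(\G_L)$ has order dividing $p$, and $\ker\varrho\subseteq\ker\varrho_0$. Lemma \ref{model}(b), applied to a prime $(\alpha)$ with $\alpha\equiv1+\sqrt D\pmod p$, shows that $\varrho_0(\G_L)=T$. So $\varrho$ and $\varrho_0$ have the same kernel and dihedral images of order $2p$, and they are conjugate.

\smallskip
(iii) \emph{$p=3$ and $D=-3$.} Again $\varrho(\G_L)$ has order dividing $3$, and now $U=T$. If the order is $3$, the image of $\varrho$ is conjugate to $T\cup Ts$ and Lemma \ref{model}(a) applies. If it is $1$, then $S=\{2,3\}$, and it suffices to show that $\varrho(\varsigma)$ has the same determinant as $s$, namely that $\delta(\varsigma)\equiv1\pmod3$.

By Step 3 and admissibility, $\delta$ is trivial on $\G_L$. So $\delta(\varsigma)=N$, and all prime factors of $N$ are $L$-dihedral. The odd ones are $1$ mod $3$ by Lemma \ref{reciprocity}. Suppose that $2\mid N$, and let $\sigma$ be a Frobenius element at $7$. Then $t(\sigma)\equiv0\pmod2$. By (\ref{beta}), $\beta$ is a rational multiple of an element of $\OO$ of norm $7$, which must have even trace and so is $\pm2\pm\sqrt{-3}$. Then $[\beta]\neq1$, which contradicts $\varrho(\sigma)=1$.

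\smallskip
(iv) \emph{$p\nmid D$ and $\varrho(\G_L)$ has order $p$.} All the $[\beta]$ have invariant $4$, so they are trivial and $\varrho_0(\G_L)\subseteq U$. By Lemma \ref{model}(a) we may change the structure on $E_0$ so that $\varrho_0(\G_L)=1$ and $\varrho_0(\varsigma)=s$. Then $\G_\Q$ fixes the class of the lattice $\Z_p+p\OO_p$, so the corresponding curve $p$-isogenous to $E_0$ inherits a $p$-admissible structure. Let $\varrho_1$ be its representation.

The character $r_0$ now takes values in $(1+p\OO_p)/(1+p\Z_p)\simeq\Z_p$. By Lemma \ref{local}(b), it is unramified outside $p$. By Lemma \ref{model}(b) and the injectivity of $B\to T$, its image contains some $\alpha\equiv1+p\sqrt D\pmod{p^2}$, and such an $\alpha$ is not a scalar on the reduction mod $p$ of our lattice. So $\varrho_1$ cuts out a cyclic extension of $L$ of degree $p$, unramified outside $p$ and dihedral over $\Q$. There is only one such extension. Indeed, $p$ does not divide the class number, and the part of $\OO_p^*/{\OO_p^*}^p\simeq\OO/p\OO$ inverted by $\varsigma$ has order $p$. Thus $\varrho$ is conjugate to $\varrho_1$, provided that its restriction to $\G_L$ is unramified outside $p$.

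Suppose then that $\varrho(\tau)\neq1$ for some $\tau\in I_v\cap\G_L$, where $v$ lies above a prime $\gr$ of $L$ and a prime $r\neq p$ in $S$. If $v(j_E)<0$, every Frobenius element $\sigma$ at $v$ has $r\,t(\sigma)=(r+1)^2$. This integer is small and non-zero, so $\sigma\in\G_L$. Then $r$ splits and $\gamma(\sigma)=r^{\pm1}$, contrary to Step 2.

Hence $v(j_E)\geq0$, and $R_p(\tau)$ has finite order, necessarily $p$. As $\gamma(\tau)$ has degree at most two, $p=3$ and $t(\tau)=1$. So $\theta_\ell(\tau)$ has order three for every $\ell\in\Lambda$. On the local units at each prime dividing $M$, the character $\theta_\ell^4$ has order dividing three. It is therefore tame away from $3$, and trivial above $3$ on the units that are $1$ mod $9$. By (W1) modulo $3M$, there is a prime $(\alpha)$ of small prime norm $q\notin S$ such that $\alpha$ generates $(\OO/\gr)^*$ and is $1$ modulo $9$ and modulo the other primes dividing $M$. Put $u=\alpha/\bar\alpha$. For $\ell\neq q$ in $\Lambda$, formula (\ref{one}) gives
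$$\theta_\ell\big((\alpha)\big)^4\,\equiv\,\omega_\ell\,u^4\pmod\gl,$$
with $\omega_\ell$ of order three. On the other hand, $D\neq-3$, so the units of $\OO$ have order dividing four, and Step 2 gives $\theta_\ell((\alpha))^4\equiv u^{\pm4}$. The sign must be negative, and so $u^{24}\equiv1\pmod\gl$. Thus all these $\ell$ divide the norm of $\alpha^{24}-\bar\alpha^{24}$, which is small and non-zero. This contradiction ends the proof. \qed

%-----------------------------------------------------------------------
\section{\large The bound for the level and the cases $p=3,5$}\label{final}

We can now bound the level and complete the finiteness results. Call a $\Q$-curve realizing $\varrho$ \emph{exceptional} if its field $K$ contains the Hilbert class field of an imaginary quadratic field by which $\varrho$ has CM. There are no exceptional curves if $\varrho$ does not have CM, for instance if $\varrho$ is surjective. A curve with $K$ totally real is never exceptional.

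\begin{thm}\label{level}
For every odd prime $p$ there is an effective constant $c$, depending only on $p$, such that every non-exceptional $\Q$-curve realizing $\varrho$ has level $N\leq M^c$.
\end{thm}

\pf Let $\sigma\in\G_\Q$ be such that $\varrho(\sigma)$ is not an involution. By (W2) and Proposition \ref{unramified}, we may replace $\sigma$ by a Frobenius element at a small $q\notin S$ without changing $\varrho(\sigma)$ or $\delta(\sigma)$. The integer $q\,t(\sigma)$ is non-zero mod $p$. By Lemma \ref{central}, it is divisible by every prime $\ell\neq q$ that divides $\delta(\sigma)$. Hence $\delta(\sigma)\leq q(q+1)^2$ is small.

Let $H$ be the subgroup generated by these $\sigma$. They include all elements of $\ker\varrho$, so each element of $H$ is a product of at most $p^3$ of them. Thus $\delta$ is small on $H$. Let $N_0$ be the least common multiple of the elements of the group $\delta(H)$. Each prime factor of $N_0$ divides exactly half of these elements. Their geometric mean is therefore $\sqrt{N_0}$, and $N_0$ is small.

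If $\ell$ divides $N/N_0$, the field $L_\ell$ of Lemma \ref{central} is fixed by $H$. So it is one of the quadratic subfields of $K_\varrho\cap K$, of which there are fewer than $p^3$. For each such field $L$, the product of the $\ell\notin S$ with $L_\ell=L$ is small by Proposition \ref{key}, since $KL=K$ and the curve is not exceptional. The primes of $S$ contribute at most $M$. \qed

\begin{coro}
The curve $Y(\varrho,\delta)$ has a rational point for infinitely many $\delta$ if and only if $\varrho$ has CM. If $\varrho$ does not have CM, all such $\delta$ factor through $\Gal(K_S/\Q)$ and have level at most $M^c$.
\end{coro}

\pf One direction is Proposition \ref{infinite}. If $\varrho$ does not have CM, every rational point comes from a non-CM curve by Theorem \ref{moduli}, and Proposition \ref{unramified} and Theorem \ref{level} apply. \qed

\begin{thm}\label{small}
Let $p$ be $3$ or $5$. The non-exceptional $\Q$-curves realizing $\varrho$ whose level satisfies $N>1$ and $(N,p)\neq(2,3)$ form finitely many classes under isogenies of degree prime to $p$.
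\end{thm}

\pf Only finitely many $N$ occur, by Theorem \ref{level}. As in the proof of Theorem \ref{large}, each class yields a point of $Y_N(K_\varrho K_S)$. For the squarefree levels in the statement, $X(N,p)$ has genus at least two \cite[\S3]{Fer08}, so these sets are finite. \qed

\begin{rem}{\rm
At the excluded levels the components of $Y(\varrho,\delta)$ have genus zero, so one rational point gives infinitely many. Only finitely many of them have CM or lie in a given isogeny class, by Remark \ref{bounded} and the finiteness of the set of CM invariants of degree at most two. So one realization of $\varrho$ at such a level gives infinitely many isogeny classes.}
\end{rem}

Let us return to the quadratic $\Q$-curves of \cite{Fer08}, whose degree $m$ need not be squarefree.

\begin{coro}\label{quadratic}
Consider the quadratic $\Q$-curves of all degrees $m>1$ prime to $p$, with $(m,p)\neq(2,3),(4,3)$. If $p\leq5$, leave out those defined over an imaginary quadratic field of class number one by which $\varrho$ has CM. Only finitely many isomorphism classes of these curves realize $\varrho$.
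\end{coro}

\pf For $p\geq7$ this is contained in Remark \ref{bounded}. Let $p\leq5$, and let $E$ be such a curve, of degree $m$ over $k$. Then $K\subseteq k$. For $\ell\mid m$, the curve $E$ and its conjugate are the ends of a segment of length $v_\ell(m)$ in the tree at $\ell$. The group $\G_k$ fixes both ends and the other elements interchange them. So $\ell$ is $k$-dihedral by Lemma \ref{segment}, and Proposition \ref{key} bounds $\ell$ in terms of $\varrho$.

Shorten each segment of length greater than four by the same amount at both ends, until its length is three or four. This gives a quadratic $\Q$-curve that is isogenous to $E$ and realizes $\varrho$. Its degree $m'>1$ lies in a finite set, and $(m',p)\neq(2,3),(4,3)$. By \cite[\S\S5--6]{Fer08} there are finitely many such curves for each $m'$. So $E$ lies in one of finitely many isogeny classes, and Remark \ref{bounded} concludes. \qed

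\begin{rem}\label{open}{\rm
We have not proved that Theorem \ref{small} holds for exceptional curves. By Proposition \ref{infinite}, this cannot be done by showing that the twists of large level have no points. By Proposition \ref{unramified}, it would suffice to bound the prime degrees of isogenies of non-CM elliptic curves over the single field $K_S$. Turcas \cite{Tur26} deduces such a bound from the Bombieri--Lang conjecture, and reports that Alp\"oge has announced both that conjecture and an explicit bound, without releasing proofs. Nothing in this paper depends on either.}
\end{rem}

%-----------------------------------------------------------------------
\end{document}
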